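\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
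\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ovcM}{\overline{\mathcal{M}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{{\operatorname{vir}}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Flag bundles over symplectic manifolds]{A mirror theorem for flag bundles over symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a genus zero mirror theorem for the partial flag bundles of an arbitrary complex vector bundle over an arbitrary closed symplectic manifold, and we show that the formula produces every point of the Givental cone.
The theorem of Ciocan-Fontanine and Koto \cite{CFK} is the case of a projective base and an algebraic vector bundle with globally generated dual.
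\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every closed symplectic manifold $X$ has genus zero Gromov--Witten invariants.
They count pseudoholomorphic spheres and depend only on the deformation class of the symplectic form.
Givental \cite{Givental:symplectic} assembled these numbers and their descendants into a \emph{Lagrangian cone} $\cL_X$.
A series $I$ with $zI\in\cL_X$ is called an \emph{$I$-function}, and a \emph{mirror theorem} is a formula that produces $I$-functions.
For a fiber bundle, one asks for such a formula in terms of data on the base.
The results closest to ours are the following.
\begin{itemize}
\item
Elezi \cite{Elezi} and Brown \cite{Brown} treated projective and toric bundles built from direct sums of line bundles.
\item
Partial flag varieties were treated in \cite{BCFK:two,BCFK:ab,CFKS}, and Oh \cite{Oh} extended the formula to flag bundles of direct sums of line bundles.
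\item
Iritani and Koto \cite{IK} obtained an $I$-function of $\PP(V)$, for $V$ not necessarily split, as a Fourier transform of an equivariant $I$-function of $V$. Koto \cite{Koto} did the same for toric bundles.
\item
Ciocan-Fontanine and Koto \cite[Theorem 4.1]{CFK} proved the nonabelian version, for partial flag bundles of non-split vector bundles.
\end{itemize}
In these works the base is projective and the bundle is algebraic.
In the non-split case the proofs depend on this: they embed $V$ holomorphically in a trivial bundle and apply the quantum Lefschetz principle to a convex bundle built from the quotient.
No such embedding is available for a topological vector bundle.

Here we show that the mirror theorem needs no hypothesis on the base or on the bundle (Theorem \ref{thm:main}).
We first describe the case of Grassmann bundles.
Let $(B,\omega)$ be a closed symplectic manifold.
After a deformation and a rescaling we may suppose that $[\omega]$ is integral.
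Let $V\to B$ be a smooth complex vector bundle of rank $n$, and put
\begin{equation}\label{eq:P}
P(\lambda)=\sum_{i=0}^n c_i(V)\lambda^{n-i},\qquad
P_k(\lambda)=\frac{\prod_{c=-\infty}^{k}P(\lambda+cz)}{\prod_{c=-\infty}^{0}P(\lambda+cz)}\quad(k\in\Z).
\end{equation}
For $0<r<n$, let $H_1,\dots,H_r$ be the Chern roots of the dual tautological bundle on $\Gr(r,V)$.
Write $Q$ for the Novikov variable of $B$ and $q$ for that of a line in a fiber.

\begin{theorem}[Special case of Theorem \ref{thm:main}]\label{thm:intro}
Let $I=\sum_dQ^dI_d(\lambda_1,\dots,\lambda_r)$ be an $I$-function for the $(S^1)^r$-equivariant theory of $V^{\oplus r}$ which is symmetric in the equivariant parameters $\lambda_i$.
Suppose that, for some integer $N\geq0$, all the products $I_d\prod_{i}P_{N\omega\cdot d}(\lambda_i)$ are polynomial in $\lambda$.
Then
\[
\sum_{k\in\Z^r}\bigl((-1)^{r-1}q\bigr)^{k_1+\dots+k_r}\,
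\frac{I(H_1+k_1z,\dots,H_r+k_rz)}{\prod_{i=1}^rP_{k_i}(H_i)}
\prod_{i<j}\frac{H_i-H_j+(k_i-k_j)z}{H_i-H_j}
\]
is an $I$-function of $\Gr(r,V)$.
If $I$ is allowed to depend on $q$ as a parameter, then every $I$-function of $\Gr(r,V)$ has this form.
\end{theorem}

\begin{remark}
If $I$ itself is polynomial in $\lambda$, only $k\in\N^r$ contributes, and the formula is that of \cite{CFK}.
We allow poles because the natural inputs have them when $V$ is not negative (Example \ref{ex:split}).
For algebraic $V$ over a projective base, the first assertion reduces to the theorem of \cite{CFK} by Lemma \ref{lem:operators}(2), and a statement like the second is announced in the introduction of \cite{CFK}.
The main gain is therefore the passage to arbitrary $B$ and $V$.
\end{remark}

The theorem covers non-K\"ahler bases, and bundles over projective varieties that have no holomorphic structure.
It also covers Severi--Brauer fibrations whose Brauer class is topologically trivial (Example \ref{ex:SB}).
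As an application, the genus zero invariants of any flag bundle are determined by those of $B$ and the rational Chern classes of $V$ (Corollary \ref{cor:chern}).
For algebraic projective bundles this is due to Fan \cite{Fan}, in all genera.

The proof has three steps, and uses neither the quantum Lefschetz principle nor the abelian/nonabelian correspondence.
First we tensor $V$ with a negative line bundle and write the flag bundle as a tower.
This reduces the problem to Grassmann bundles of semi-negative bundles (Lemma \ref{lem:Gr}).

Next we let $S^1$ act on $X=\Gr(r,V\oplus\C)$ through the second summand.
The fixed components are $Y=\Gr(r,V)$ and $Y'=\Gr(r-1,V)$.
The characterizations of equivariant $I$-functions in \cite{Brown,FL} impose a cone condition on every fixed component.
We show that the condition on $Y$, whose cone is the unknown, can be replaced by a bound on the degree in the equivariant parameter (Theorem \ref{thm:criterion}).

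Finally we apply this criterion to an explicit series.
The cone condition on $Y'$ holds by induction on $r$, and the theorem for $Y$ appears when the equivariant parameter tends to infinity.

The idea of extracting the invariants of $\PP(V)$ from a circle action on $\PP(V\oplus\C)$ is Fan's \cite{Fan}, and the use of shift operators to prove a mirror theorem is Iritani's \cite{Iritani:shift}.
The uniqueness argument descends from \cite{Givental:equivariant,Brown}.
We do not develop any symplectic foundations here.
What we need is stated in Theorems \ref{thm:overruled}, \ref{thm:QRR} and \ref{thm:localization}, which in the symplectic setting are due to Hirschi \cite{Hirschi} and Cai \cite{Cai}.
Since the argument adds a trivial line to $V$, it does not reach $\mathrm{PU}(n)$-bundles that have no topological lift to $\mathrm{U}(n)$, nor flag manifolds of other Lie types.

Section \ref{sec:GW} sets up the cones and the operators acting on them, and Section \ref{sec:flag} describes the geometry of flag bundles.
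In Section \ref{sec:main} we state the main theorem and derive it from Lemma \ref{lem:Gr}.
The criterion is established in Section \ref{sec:criterion} and is used in Section \ref{sec:proof} to prove the lemma.

\section{Genus zero Gromov--Witten theory}\label{sec:GW}

\subsection{Gromov--Witten invariants}
Let $(B,\omega)$ be a closed connected symplectic manifold with a tame almost complex structure $J$.
Taming is an open condition, so we may and do assume that $[\omega]$ is integral.
Fix a monoid $\sM_B\subset H_2(B;\Z)$ containing the classes of all $J$-holomorphic spheres, such that $\omega$ is positive on $\sM_B\setminus\{0\}$ and is bounded only on finite subsets.
Unless another choice is specified, $\sM_B$ is generated by those classes.
Series in $Q$ are supported on $\sM_B$.

We use the virtual classes of the moduli spaces $\ovcM_{0,p}(B,d)$ defined by global Kuranishi charts \cite{AMS,HS}.
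As in \cite{Cai}, $H^*(B)$ denotes the even cohomology with complex coefficients.

Vector bundles are smooth complex bundles with a Hermitian metric and a unitary connection.
Their pullbacks to a Riemann surface are thus holomorphic.
A bundle $W$ is \emph{semi-negative} if $u^*W$ is a sum of line bundles of degree $\leq0$ for every $J$-holomorphic sphere $u$.
For $W\in K(B)$, we write $\Ind W$ for its index class on a moduli space of stable maps, and $e_\nu(W)=\sum_ic_i(W)\nu^{\operatorname{rank}W-i}$.

\begin{remark}\label{rmk:algebraic}
If $B$ is projective, $[\omega]$ is ample and $V$ is algebraic, then all spaces in this paper are projective.
The three quoted theorems then hold for the algebraic invariants, odd classes included, and our proofs apply to these invariants unchanged.
\end{remark}

\begin{notation}
For $k\in\Z$ put $[a]_k=\prod_{c=-\infty}^k(a+cz)\big/\prod_{c=-\infty}^0(a+cz)$. Then
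\begin{equation}\label{eq:bracket}
[a]_{j+k}=[a]_j\,[a+jz]_k,\qquad [a]_k\,[-a]_{-k}=(-1)^k\,\frac{a+kz}{a}.
\end{equation}
\end{notation}

\subsection{Givental cone}\label{subsec:cone}
Let $A$ be a commutative $\C$-algebra and $x$ a set of formal variables.
Let $\mu=(\mu_1,\dots,\mu_s)$, $s\geq0$, be further variables, called \emph{large}.
For a ring $R$ put $R(\!(\mu^{-1})\!)=R[\![\mu_1^{-1},\dots,\mu_s^{-1}]\!][\mu_1,\dots,\mu_s]$.
The Givental space is
\[
\cH=(H^*(B)\otimes A)[z,z^{-1}](\!(\mu^{-1})\!)[\![Q,x]\!].
\]
Let $\cH_+$ be the subspace of series without negative powers of $z$, and let $[\,\cdot\,]_+$ be the projection onto it.
An element is \emph{small} if its value at $Q=x=0$ is a power series in the $\mu_a^{-1}$ without constant term.
Infinite sums are taken $\mu^{-1}$-adically in the coefficient of each monomial in $Q$ and $x$.

A \emph{twist} is a formal sum $\bW=\sum_a(W_a)_{\nu_a}$ in which each term is of one of two kinds:
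\begin{itemize}
\item $W_a\in K(B)$, and $\nu_a$ or $-\nu_a$ is a large variable;
\item $W_a$ is a semi-negative bundle, and $\nu_a\in A$.
\end{itemize}
It is \emph{polynomial} if all terms are of the second kind.
On $\ovcM_{0,1+p}(B,d)$, with markings $0,\dots,p$, put
\[
\Theta_\bW=\prod_ae_{\nu_a}(\ev_0^*W_a-\Ind W_a).
\]
By Riemann--Roch,
\begin{equation}\label{eq:Theta}
e_{\nu}(\ev_0^*W-\Ind W)=\nu^{-c_1(W)\cdot d}\bigl(1+O(\nu^{-1})\bigr).
\end{equation}
If $W$ is semi-negative, then $H^0(C,u^*W(-x_0))=0$ for every genus zero stable map $u\colon C\to B$.
Hence $\ev_0^*W-\Ind W$ is represented by the bundle with fiber $H^1(C,u^*W(-x_0))$, and \eqref{eq:Theta} is a polynomial in $\nu$.
So $\Theta_\bW$ is defined for both kinds of terms.

An \emph{$I$-function of $(B,\bW)$} is an element $I\in\cH$ of the form
\begin{equation}\label{eq:cone}
zI=z+\bt(z)+\sum_{p,d}\frac{Q^d}{p!}\,(\ev_0)_*\!\left(\frac{\Theta_\bW\prod_{i=1}^p\ev_i^*\bt(-\psi_i)}{z-\psi_0}\cap[\ovcM_{0,1+p}(B,d)]^\vir\right)
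\end{equation}
with $\bt\in\cH_+$ small, where $(p,d)=(0,0),(1,0)$ are omitted.
We call $\bt=[zI]_+-z$ the \emph{input} of $I$.
The series $zI$ are the points of the twisted Givental cone, which for $\bW=0$ is $\cL_B$.
The equivariant theory of $V^{\oplus r}$ in Theorem \ref{thm:intro} is the one given by $\bW=\sum_iV_{\lambda_i}$ with the $\lambda_i$ large.

Substituting small scalars, independent of $z$, for the variables $x$ takes $I$-functions to $I$-functions.
Every $I$-function arises in this way from the \emph{universal} one, whose input is $\sum_\alpha x_\alpha e_\alpha$ for a basis $\{e_\alpha\}$ of $H^*(B)[z]$.
The \emph{tangent space} $T_I$ is the image of the differential of $\bt\mapsto zI$.
It is closed, and $[\,\cdot\,]_+$ maps it isomorphically onto $\cH_+$.
For $\xi\in H^2(B)$ let $\widehat\xi$ be the operator that multiplies the coefficient of $Q^d$ by $\xi+(\xi\cdot d)z$.

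\begin{theorem}[{\cite{Givental:symplectic}, \cite{Hirschi}, \cite[\S3]{Cai}}]\label{thm:overruled}
Let $M(\tau)$ be the fundamental solution of the quantum connection of $B$.
For every $I$-function $I$ of $B$ there is $\tau$ such that $I\in T_I=M(\tau)\cH_+$.
In particular, $T_I$ is stable under $z$, $\widehat\xi$, $z\partial_x$ and $z\partial_{\mu_a}$.
\end{theorem}

\subsection{Quantum Riemann--Roch theorem}
In this subsection $\mu$ is a single large variable.
Stirling's series
\[
g(\mu)=\frac{\mu\log\mu-\mu}{z}+\frac{\log\mu}{2}+\sum_{m\geq2}\frac{B_m}{m(m-1)}\Bigl(\frac z\mu\Bigr)^{m-1},
\]
where the $B_m$ are the Bernoulli numbers, satisfies $g(\mu+z)-g(\mu)=\log(\mu+z)$. Put
\[
E(\mu,u)=\exp\Bigl(g(\mu+u)-g(\mu)-\frac uz\log\mu\Bigr).
\]
Then $z\log E(\mu,u)\in\mu^{-1}\C[u,z][\![\mu^{-1}]\!]$, and
\begin{align}
E(\mu,u+kz)&=E(\mu,u)\,[\mu+u]_k\,\mu^{-k}\qquad(k\in\Z),\label{eq:E1}\\
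E(\mu,u+v)&=E(\mu,u)\,E(\mu+u,v)\,(1+u/\mu)^{v/z}.\label{eq:E2}
\end{align}
For a bundle $W$ with Chern roots $\delta$, let $\sR_W^\mu$ be the operator that multiplies the coefficient of $Q^d$ by
\[
\mu^{-c_1(W)\cdot d}\prod_\delta E(\mu,\delta).
\]
The definition extends multiplicatively to $W\in K(B)$.

\begin{theorem}[{\cite{CG}, \cite[\S3 and Appendix]{Cai}}]\label{thm:QRR}
The operator $\prod_a\sR_{W_a}^{\mu_a}$ maps the $I$-functions of $B$ bijectively onto those of $(B,\sum_a(W_a)_{\mu_a})$.
\end{theorem}

The usual form of the operator has an additional scalar factor in $1+\mu^{-1}\C[z][\![\mu^{-1}]\!]$.
That factor preserves the cone, so we have dropped it.

\begin{corollary}\label{cor:polynomial}
Let $\bW$ be a polynomial twist.
\begin{enumerate}
\item If $I$ is an $I$-function of $(B,\bW)$, then $T_I$ contains $I$ and is stable under $z$, $\widehat\xi$, $z\partial_x$ and $z\partial_{\mu_a}$.
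\item The operator $\prod_a\sR_{W_a}^{\mu_a}$ maps the $I$-functions of $(B,\bW)$ bijectively onto those of $(B,\bW+\sum_a(W_a)_{\mu_a})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By substitution and the chain rule, it suffices to consider universal $I$-functions.
For these, each assertion is a system of polynomial identities in the parameters of $\bW$, so we may check it with those parameters taken to be large variables.
It then follows from Theorems \ref{thm:overruled} and \ref{thm:QRR}, because the operators $\sR$ commute with one another and with $z$, $\widehat\xi$ and $\partial_x$.
\end{proof}

\subsection{Operators acting on Givental cones}
Let $\cD$ be the ring of operators $D=\sum_{b\in\N^s}\mu^{-b}D_b$, where each $D_b$ is a polynomial over $A$ in $z$, the $\widehat\xi$ and the $z\mu_a\partial_{\mu_a}$.
Let $\cD_{>0}$ consist of those with $D_0=0$.
For example, $z\partial_{\mu_a}\in\cD_{>0}$ and $e^{z\partial_{\mu_a}}\in\cD$.
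The next lemma is a variant of \cite[\S8]{CG} and \cite[Lemma 2.7]{IK}.

\begin{lemma}\label{lem:flow}
Let $\bW$ be polynomial, let $I$ be an $I$-function of $(B,\bW)$, and let $y$ be a new formal variable.
Then $e^{yD/z}I$ is an $I$-function of $(B,\bW)$ for $D\in\cD$, and so is $e^{D/z}I$ for $D\in\cD_{>0}$.
\end{lemma}

\begin{proof}
Write $I_\bt$ for the $I$-function with input $\bt$.
Solve $\partial_y\bt=[DI_\bt]_+$ order by order in $y$, starting from the input of $I$.
Both $z\partial_yI_\bt$ and $DI_\bt$ lie in $T_{I_\bt}$, the latter by Corollary \ref{cor:polynomial}(1).
They have the same projection to $\cH_+$, so they are equal, and $I_\bt=e^{yD/z}I$.
If $D\in\cD_{>0}$, the series converges at $y=1$ and its input remains small.
\end{proof}

\begin{lemma}\label{lem:operators}
Let $V$ be a bundle of rank $n\geq0$, with $P$ as in \eqref{eq:P}.
Let $\mu$ be one of the large variables and $\bW$ a twist not involving $\mu$.
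Let $I=\sum_dQ^dI_d$ be an $I$-function of $(B,\bW+V_\mu)$.
\begin{enumerate}
\item For $h\in A[z][\![\mu^{-1}]\!]$, the series
\[
\exp\Bigl(\frac yz\cdot\frac{h}{P(\mu+z)}\,e^{z\partial_\mu}\Bigr)I
\]
is an $I$-function of $(B,\bW+V_\mu)$.
\item For a line bundle $L$ with $\ell=c_1(L)$, the series
\[
\sum_dQ^d\,\bigl(P_{\ell\cdot d}(\mu)\,I_d\bigr)\big|_{\mu\to\mu-\ell-(\ell\cdot d)z}
\]
is an $I$-function of $(B,\bW+(V\otimes L^{-1})_\mu)$, and every $I$-function of this pair arises from a unique $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both operations commute with the operators $\sR$ in the other large variables, so we may assume that $\bW$ is polynomial.
Put $c=c_1(V)$.
By \eqref{eq:E2}, on the coefficient of $Q^d$ we have
\begin{equation}\label{eq:Rshift}
\sR_V^{\mu+u}=E(\mu,u)^{-n}\,(1+u/\mu)^{-\widehat c/z}\,\mu^{-c\cdot d}\prod_\delta E(\mu,\delta+u).
\end{equation}
Taking $u=z$ and using \eqref{eq:E1}, we find
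\[
(\sR_V^\mu)^{-1}\circ\frac{h}{P(\mu+z)}\,e^{z\partial_\mu}\circ\sR_V^\mu
=\frac{h}{(\mu+z)^n}\,(1+z/\mu)^{-\widehat c/z}\,e^{z\partial_\mu}.
\]
This operator lies in $\cD$, because $\log(1+z/\mu)$ is divisible by $z$.
Now (1) follows from Lemma \ref{lem:flow} and Corollary \ref{cor:polynomial}(2).

For (2), call the operation $\mathsf T$ and take $u=-\ell-(\ell\cdot d)z$.
By \eqref{eq:E1},
\[
P_{\ell\cdot d}(\mu+u)\prod_\delta E(\mu,\delta+u)=\mu^{n\ell\cdot d}\prod_\delta E(\mu,\delta-\ell).
\]
Together with \eqref{eq:Rshift} this gives
\[
(\sR_{V\otimes L^{-1}}^\mu)^{-1}\circ\mathsf T\circ\sR_V^\mu
=E(\mu,-\widehat\ell\,)^{-n}\,(1-\widehat\ell/\mu)^{-\widehat c/z}\,e^{-\widehat\ell\,\partial_\mu}.
\]
Each of the three factors, and its inverse, has the form $e^{D/z}$ with $D\in\cD_{>0}$.
\end{proof}

\section{Flag bundles and a circle action}\label{sec:flag}

\subsection{Flag bundles as symplectic manifolds}\label{subsec:flag}
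Let $V\to B$ have rank $n$, and let $r_\bullet=(r_1,\dots,r_l)$ with $0<r_1<\dots<r_l<n$.
Let $\pi\colon\Fl(r_\bullet,V)\to B$ be the flag bundle, with tautological bundles $S_1\subset\dots\subset S_l\subset\pi^*V$ carrying the induced connections.
We often omit $\pi^*$.

The connection splits the tangent bundle of $\Fl(r_\bullet,V)$.
Use $J$ on the horizontal part and the standard complex structure on the fibers.
The resulting almost complex structure is tamed by $K\pi^*\omega+\sum_m\eta_m$ for $K\gg0$, where $\eta_m$ is the first Chern form of $S_m^\vee$.
The deformation class of this symplectic form is independent of the choices.
The identifications
\begin{equation}\label{eq:tower}
\Fl(r_\bullet,V)=\Fl(r_\bullet,V\otimes L),\qquad
\Fl(r_\bullet,V)=\Fl\bigl((r_1,\dots,r_{l-1}),S_l\bigr),
\end{equation}
where $L$ is a line bundle and the last space is formed over $\Gr(r_l,V)$, respect the almost complex structures.
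Hence they respect the deformation classes.

Let $H^{(m)}_1,\dots,H^{(m)}_{r_m}$ be the Chern roots of $S_m^\vee$, and let $H^{(m)}$ be their sum.
A class $\beta\in H_2(\Fl(r_\bullet,V);\Z)$ is determined by $d=\pi_*\beta$ and the integers $k^{(m)}=H^{(m)}\cdot\beta$.
We write its Novikov monomial as $Q^d\prod_m(q^{(m)})^{k^{(m)}}$.

A holomorphic sphere in $\Fl(r_\bullet,V)$ is a possibly constant $J$-holomorphic sphere $u$ in $B$ together with a flag of holomorphic subbundles of $u^*V$.
So if $V$ is semi-negative, then each $S_m$ is semi-negative, and we can use the monoid $\sM_B\times\N^l$.

In general, let $L_N$ be a line bundle with first Chern form $N\omega$.
Since $B$ is compact, for $N\gg0$ the curvature of $V\otimes L_N^{-1}$ is negative on every complex tangent line.
Curvature decreases in holomorphic subbundles, so $V\otimes L_N^{-1}$ is then semi-negative.
Under \eqref{eq:tower}, its monoid becomes
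\begin{equation}\label{eq:monoid}
\{(d,k^{(1)},\dots,k^{(l)}) : d\in\sM_B,\ k^{(m)}\geq-r_mN\omega\cdot d\}.
\end{equation}

\subsection{Weyl-invariant expressions}
The group $\W=\prod_m\mathfrak S_{r_m}$ permutes the symbols $H=(H^{(m)}_i)$.
Put $\sv(H)=\prod_m\prod_{i<j}(H^{(m)}_i-H^{(m)}_j)$.
Let $\alpha$ be a $\W$-anti-invariant power series in the indeterminates $H$, with coefficients in $H^*(B)$ tensored with any $\C$-algebra.
Then $\alpha/\sv$ is an invariant power series, and so it defines a cohomology class on $\Fl(r_\bullet,V)$.
All formulas with denominators $H^{(m)}_i-H^{(m)}_j$ are understood in this way.

\begin{lemma}\label{lem:vanishing}
The class $\alpha/\sv$ vanishes if $\alpha$ lies in the ideal generated by the elements $P(H^{(l)}_i)$ and $\prod_j(H^{(m)}_i-H^{(m+1)}_j)$, $m<l$.
\end{lemma}

\begin{proof}
Let $\varpi$ be the projection to $\Fl(r_\bullet,V)$ from the fiber product of the complete flag bundles of $S_1,\dots,S_l$.
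On that space the $H^{(m)}_i$ are cohomology classes, and the listed generators vanish.
The push-forward formula gives $\pm|\W|\,\alpha/\sv=\varpi_*\alpha=0$.
\end{proof}

\subsection{A circle action}\label{subsec:circle}
Let $V$ be semi-negative, let $1\leq r<n$, and put $X=\Gr(r,V\oplus\C)$.
Let $S^1$ act trivially on $V$ and with equivariant Chern class $-\mu$ on $\C$.
The induced action on $X$ is Hamiltonian, and it is free away from the two fixed components
\[
Y=\{S\subset V\}=\Gr(r,V),\qquad Y'=\{S=S'\oplus\C\}=\Gr(r-1,V).
\]
Their normal bundles are $\cN_Y=S^\vee$ with weight $-\mu$, and $\cN_{Y'}=V/S'$ with weight $\mu$.
Let $H_1,\dots,H_r$ be the equivariant Chern roots of $S^\vee$ on $X$.
On $Y$ they restrict to the ordinary roots.
Restriction to $Y'$ sets $H_r=\mu$ and makes $H_1,\dots,H_{r-1}$ the roots of $S'^\vee$.
The Novikov monomials $Q^dq^k$, $k\geq0$, of the three spaces correspond under the inclusions.
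When $r=1$, we have $Y'=B$ and $q$ is a formal parameter there.

The complement of either fixed component retracts equivariantly onto the other.
The Thom--Gysin sequence therefore gives the following.

\begin{lemma}\label{lem:Gysin}
If a class in $H^*_{S^1}(X)$ vanishes on one fixed component, then its restriction to the other component $Z$ is divisible by $e_{S^1}(\cN_Z)$ in $H^*(Z)[\mu]$. \qed
\end{lemma}

\section{Mirror theorem}\label{sec:main}

Let $V\to B$ and $r_\bullet$ be arbitrary.
Take $A=\C$ and large variables $\lambda=(\lambda^{(m)}_i)$, where $1\leq m\leq l$ and $1\leq i\leq r_m$.
An $I$-function $I=\sum_dQ^dI_d(\lambda)$ of $(B,\sum_iV_{\lambda^{(l)}_i})$ is \emph{$N$-admissible} if it is $\W$-invariant and
\begin{equation}\label{eq:admissible}
\widetilde I_d(\lambda):=I_d(\lambda)\prod_{i=1}^{r_l}P_{N\omega\cdot d}(\lambda^{(l)}_i)\ \in\ H^*(B)[\lambda,z,z^{-1}][\![x]\!]\qquad\text{for all }d.
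\end{equation}
This condition persists when $N$ increases.
For $N=0$ it says that $I$ is polynomial in $\lambda$.

For an integer vector $k=(k^{(m)}_i)$, put $k^{(m)}=\sum_ik^{(m)}_i$ and
\begin{multline}\label{eq:Fk}
\sF_k(I)=\prod_{m=1}^l(q^{(m)})^{k^{(m)}}\cdot\frac{I(H+kz)}{\prod_{i=1}^{r_l}P_{k^{(l)}_i}(H^{(l)}_i)}\\
\cdot\frac{\prod_{m=1}^l\prod_{i\neq j}\bigl[H^{(m)}_i-H^{(m)}_j\bigr]_{k^{(m)}_i-k^{(m)}_j}}
{\prod_{m=1}^{l-1}\prod_{i,j}\bigl[H^{(m)}_i-H^{(m+1)}_j\bigr]_{k^{(m)}_i-k^{(m+1)}_j}}.
\end{multline}
Here the $H^{(m)}_i$ are indeterminates, and the coefficients of $I$ are regarded as rational functions of $\lambda$.
With $e=N\omega\cdot d$ we have
\begin{equation}\label{eq:regular}
\frac{I_d(H+kz)}{\prod_iP_{k^{(l)}_i}(H^{(l)}_i)}=\frac{\widetilde I_d(H+kz)}{\prod_iP_{k^{(l)}_i+e}(H^{(l)}_i)}.
\end{equation}
By this and \eqref{eq:bracket}, $\sv(H)\sF_k(I)$ is a power series in $H$.
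Hence the sum of $\sF_k(I)$ over a $\W$-orbit defines a cohomology class.

The coefficient of $Q^d$ in this class vanishes unless $k^{(m)}_i\geq-e$ for all $m$ and $i$.
Indeed, suppose $k^{(m)}_i<-e$ with $m$ maximal.
Then the coefficient of $Q^d$ in $\sv(H)\sF_k(I)$ is divisible by $P(H^{(l)}_i)$ if $m=l$, and by $\prod_j(H^{(m)}_i-H^{(m+1)}_j)$ if $m<l$, so Lemma \ref{lem:vanishing} applies.
Therefore
\[
\sF(I)=\sum_k\sF_k(I)
\]
is a well-defined series with values in $H^*(\Fl(r_\bullet,V))$.
It is supported on \eqref{eq:monoid} and does not depend on $N$.

\begin{theorem}[mirror theorem]\label{thm:main}
Let $V$ be a complex vector bundle over a closed symplectic manifold $B$.
Take any $N\geq0$ for which $V\otimes L_N^{-1}$ is semi-negative, for instance any large $N$, and use the monoid \eqref{eq:monoid}.
\begin{enumerate}
\item If $I$ is $N$-admissible, then $z\cdot\sF(I)$ lies on $\cL_{\Fl(r_\bullet,V)}$.
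The same holds after each $\sF_k(I)$ is multiplied by $\prod_me^{(k^{(m)}+H^{(m)}/z)t^{(m)}}$, with formal variables $t^{(m)}$.
\item Every point of $\cL_{\Fl(r_\bullet,V)}$ with formal parameters $x$ equals $z\cdot\sF(I)|_{y^{(m)}=q^{(m)}}$ for some $N$-admissible $I$ with formal parameters $x,y^{(1)},\dots,y^{(l)}$.
\end{enumerate}
\end{theorem}

The essential case is the following one, which is proved in Section \ref{sec:proof}.
For $r=0$ we let $\Gr(0,V)=B$ and $\sF=\mathrm{id}$.

\begin{lemma}\label{lem:Gr}
Let $V$ be semi-negative and $0\leq r<n$.
Let $I$ be an $I$-function of $(B,\sum_{i=1}^rV_{\lambda_i})$ over the coefficient algebra $A[\lambda_1,\dots,\lambda_r]$, symmetric in the $\lambda_i$ and possibly depending on large variables.
Then $\sF(I)=\sum_{k\in\N^r}\sF_k(I)$ is an $I$-function of $\Gr(r,V)$ over $A$.
\end{lemma}

We will need a twisted form of it twice.

\begin{proposition}\label{prop:twisted}
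Suppose that Lemma \ref{lem:Gr} holds for given $V$ and $r$.
Let $W_a\in K(B)$ and $b_a\in\Z$, and let $I$ be a symmetric $I$-function of $(B,\sum_iV_{\lambda_i}+\sum_a(W_a)_{\mu_a})$ over $A[\lambda_1,\dots,\lambda_r]$.
Then
\[
\sum_{k\in\N^r}\sF_k(I)\prod_a\prod_{i=1}^r[\mu_a-H_i]_{-k_i}^{-b_a}
\]
is an $I$-function of $\bigl(\Gr(r,V),\sum_a(W_a+b_aS)_{\mu_a}\bigr)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:polynomial}(2) and Lemma \ref{lem:flow},
\[
I^\circ=\prod_a\Bigl(\prod_iE(\mu_a,-\lambda_i)^{-b_a}\cdot(\sR_{W_a}^{\mu_a})^{-1}\Bigr)I
\]
is a symmetric $I$-function of $(B,\sum_iV_{\lambda_i})$.
By Lemma \ref{lem:Gr} and Theorem \ref{thm:QRR}, the series $\prod_a\sR^{\mu_a}_{W_a+b_aS}\,\sF(I^\circ)$ is an $I$-function of the required pair.
In it the operators $\sR_{W_a}^{\mu_a}$ cancel.
What remains multiplies $\sF_k(I)$ by the $b_a$-th powers of
\[
\frac{\mu_a^{k_i}E(\mu_a,-H_i)}{E(\mu_a,-H_i-k_iz)}=[\mu_a-H_i]_{-k_i}^{-1},
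\]
where the equality is \eqref{eq:E1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The variables $t^{(m)}$ are introduced by the operators $\exp(t^{(m)}\widehat{H^{(m)}}/z)$, so by Lemma \ref{lem:flow} we may ignore them.

\smallskip\noindent
\emph{Reduction to $N=0$.}
Put $V'=V\otimes L_N^{-1}$ and $\ell=N[\omega]$, and write $e=\ell\cdot d$.
Define
\[
I'=\sum_dQ^d\,\widetilde I_d(\lambda-\ell-ez),
\]
where every $\lambda^{(m)}_i$ is shifted.
Apply Lemma \ref{lem:operators}(2) to each variable in turn, with the bundle $V$ if $m=l$ and the zero bundle if $m<l$.
It shows that $I\mapsto I'$ is a bijection from the $N$-admissible $I$-functions for $V$ to the $0$-admissible $I$-functions for $V'$.

Under \eqref{eq:tower} the Chern roots for $V'$ are $H'=H+\ell$.
By \eqref{eq:regular}, the term of $\sF(I)$ indexed by $d$ and $(k^{(m)}_i)$ equals the term of $\sF(I')$ indexed by $d$ and $(k^{(m)}_i+e)$, and the two terms carry the same curve class.
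Thus $\sF(I)=\sF(I')$.
From now on we assume that $V$ is semi-negative and $N=0$.
The sums then run over $k^{(m)}_i\geq0$.
Since $I$ and the class $\Theta_\bW$ are polynomial in $\lambda$, each $\lambda^{(m)}_i$ may be regarded either as a large variable or as an element of the coefficient algebra.

\smallskip\noindent
\emph{Proof of (1).}
We use induction on $l$, the case $l=1$ being Lemma \ref{lem:Gr}.
For $l>1$, apply Proposition \ref{prop:twisted} to $B'=\Gr(r_l,V)$ and the variables $\lambda^{(l)}$, with $\mu_a=\lambda^{(l-1)}_a$, $W_a=0$ and $b_a=1$.
The remaining variables go into $A$.
We obtain an $I$-function $I''$ of $(B',\sum_a(S_l)_{\lambda^{(l-1)}_a})$.
It is invariant under the remaining symmetric groups.
It is polynomial in the remaining variables, because $[\,\cdot\,]_{-k}^{-1}$ is a polynomial for $k\geq0$.

The bundle $S_l$ is semi-negative.
By induction and \eqref{eq:tower}, the transform of $I''$ for $S_l\to B'$ is an $I$-function of $\Fl(r_\bullet,V)$.
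This transform substitutes $H^{(l-1)}_a+k^{(l-1)}_az$ for $\lambda^{(l-1)}_a$ and divides by $\prod_j[H^{(l-1)}_a-H^{(l)}_j]_{k^{(l-1)}_a}$.
So the pair $(a,j)$ contributes
\[
\bigl[w+k^{(l-1)}_az\bigr]_{-k^{(l)}_j}^{-1}\,[w]_{k^{(l-1)}_a}^{-1}=[w]^{-1}_{k^{(l-1)}_a-k^{(l)}_j},\qquad w=H^{(l-1)}_a-H^{(l)}_j.
\]
This is the factor in \eqref{eq:Fk}, so the transform of $I''$ is $\sF(I)$.

\smallskip\noindent
\emph{Proof of (2).}
The substitution $\lambda=H$ is a surjection $H^*(B)[\lambda]^\W\to H^*(\Fl(r_\bullet,V))$.
Choose a linear section $\sigma$.
Let $\bu\in H^*(\Fl(r_\bullet,V))[z][\![Q,q,x]\!]$ have no constant term, and let $I$ be the $I$-function with input $\sigma(\bu)|_{q=y}$.
It is $0$-admissible, because $V$ is semi-negative.

By (1), $\sF(I)|_{y=q}$ is an $I$-function.
Its input is $\bu+\Phi(\bu)$, where $\bu$ comes from $k=0$ and $\Phi(\bu)$ from the terms with $k\neq0$.
Each of the latter carries a positive power of some $q^{(m)}$.
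Hence $\Phi(\bu)$ lies in the ideal $(q)$, and $\bu\equiv\bu'$ modulo $(q)^p$ implies $\Phi(\bu)\equiv\Phi(\bu')$ modulo $(q)^{p+1}$.
It follows that $\bu\mapsto\bu+\Phi(\bu)$ is a bijection, so every input occurs.
\end{proof}

\begin{corollary}\label{cor:chern}
The genus zero descendant invariants of $\Fl(r_\bullet,V)$ are determined by those of $B$, the rank of $V$ and the rational Chern classes of $V$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:QRR}, these data determine the admissible $I$-functions.
They also determine $H^*(\Fl(r_\bullet,V))$ with its pairing, and the map $\sF$.
By Theorem \ref{thm:main} they determine the cone.
\end{proof}

For example, the topologically nontrivial rank two bundles on $\PP^m$ with vanishing Chern classes constructed by Rees \cite{Rees} have projectivizations with the genus zero invariants of $\PP^m\times\PP^1$.

\begin{example}\label{ex:CFK}
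Let $B$ be projective and let $V$ be algebraic with $V^\vee$ globally generated.
Then $V$ is semi-negative, so we may take $N=0$.
The prequotient used in \cite{CFK} is the sum of $V^{\oplus r_l}$ and trivial bundles, and trivial bundles contribute $1$ to $\Theta_\bW$.
Its Weyl-invariant polynomial $I$-functions are thus exactly the $0$-admissible ones.
With Remark \ref{rmk:algebraic}, Theorem \ref{thm:main}(1) gives \cite[Theorem 4.1]{CFK}.
\end{example}

\begin{example}\label{ex:split}
Let $V$ be a sum of arbitrary complex line bundles with first Chern classes $\ell_1,\dots,\ell_n$, and let $J_B=\sum_dQ^dJ_d$ be the $J$-function of $B$.
By \eqref{eq:E1},
\[
\sum_d\frac{Q^dJ_d}{\prod_{i,j}[\lambda^{(l)}_i+\ell_j]_{\ell_j\cdot d}}
=\prod_i\Bigl(\sR_V^{\lambda^{(l)}_i}\prod_jE(\lambda^{(l)}_i,\widehat{\ell_j})^{-1}\Bigr)J_B,
\]
which is an $I$-function by Lemma \ref{lem:flow} and Theorem \ref{thm:QRR}.
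It is $N$-admissible as soon as $\ell_j\cdot d\leq N\omega\cdot d$ on $\sM_B$, and this holds for large $N$.
Its transform is Oh's $I$-function \cite{Oh}, which is therefore valid over every closed symplectic base.
\end{example}

\begin{example}\label{ex:SB}
Let $B$ be projective, and consider the flag bundles associated with an algebraic $\mathrm{PGL}_n$-torsor.
If its Brauer class is nonzero, the torsor does not come from an algebraic vector bundle.
The obstruction to a smooth lift, however, is a torsion class in $H^3(B;\Z)$.
When this class vanishes, as it always does over a K3 surface or an abelian variety, Theorem \ref{thm:main} computes the symplectic invariants of these flag bundles.
\end{example}

\section{Characterization of equivariant $I$-functions}\label{sec:criterion}

We use the notation of Section \ref{subsec:circle}, with $A=\C$ and finitely many variables $x$.

\subsection{Localization and shift operators}
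An \emph{equivariant $I$-function} of $X$ is defined by \eqref{eq:cone} with $\bW=0$ and equivariant virtual classes.
Its input lies in $H^*_{S^1}(X)[z][\![Q,q,x]\!]$ and has no constant term, and $1/(z-\psi_0)$ is expanded at $z=\infty$.

Put $\cR=\C[\mu,z,z^{-1},(\mu-jz)^{-1}:j\in\Z]$.
The expansions of an element of $\cR$ at $z=0$ and at $\mu=\infty$ coincide.
By a \emph{pair} we mean $f=(f_Y,f_{Y'})$, where $f_Z$ is a series in $Q,q,x$ with coefficients in $H^*(Z)\otimes\cR$.
Finitely many negative powers of $q$ are allowed.
A pair is \emph{integral} if its expansion at $z=\infty$ is the restriction of a series with coefficients in $H^*_{S^1}(X)(\!(z^{-1})\!)$.

For $j\in\Z$, the \emph{shift operator} $\cS_j$ replaces $\mu$ by $\mu+jz$, and divides the $Z$-component by $[\rho+w\mu]_{wj}$ for each equivariant Chern root $\rho+w\mu$ of $\cN_Z$.
It also weights the two components by Novikov monomials, whose ratio is that of $j$ times the class of an invariant line from $Y$ to $Y'$.
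Explicitly,
\begin{equation}\label{eq:shift}
(\cS_jf)_Y=\frac{f_Y(\mu+jz)}{\prod_{i=1}^r[H_i-\mu]_{-j}},\qquad
(\cS_jf)_{Y'}=q^j\,\frac{\prod_{i<r}[\mu-H_i]_j}{P_j(\mu)}\,f_{Y'}(\mu+jz).
\end{equation}

\begin{theorem}[{\cite{Iritani:shift,Iritani:blowups}, \cite{Hirschi}, \cite[\S\S3--4]{Cai}}]\label{thm:localization}
Let $f$ be an equivariant $I$-function of $X$.
\begin{enumerate}
\item The restrictions of $f$ to $Y$ and $Y'$ are the expansions at $z=\infty$ of a pair $(f_Y,f_{Y'})$.
\item Expanded at $z=0$, the series $f_Y$ and $f_{Y'}$ are $I$-functions of $(Y,(S^\vee)_{-\mu})$ and $(Y',(V/S')_\mu)$, respectively.
\item The pair $\cS_jf$ is integral for every $j\in\Z$.
\end{enumerate}
\end{theorem}

These are general facts about Hamiltonian circle actions, written out for $X$.
Part (1) is read off from the virtual localization formula \cite{GP,Hirschi}.
The virtual normal bundles contribute powers of $\mu$ to the denominators.
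Since the action is free off the fixed locus, the weight of $\psi_0$ at a fixed stable map is $0$ or $\pm\mu/j$ with $j\geq1$.
Part (2) is the resummation of localization graphs in \cite{Brown} and \cite[Proposition 4.2]{Iritani:blowups}.
For (3), write $f=M(\tau)v$ with $M$ the equivariant fundamental solution.
By \cite[Theorem 3.14]{Iritani:shift}, one has $\cS_j\circ M(\tau)=M(\tau)\circ\mathbb S_j(\tau)$, where the Seidel-type operator $\mathbb S_j(\tau)$ is defined on non-localized equivariant cohomology.

\subsection{The criterion}
Call a series in $Q,q,x$ \emph{bounded} if each coefficient of $q^k$ is $O(\mu^{-k})$ as $\mu\to\infty$.

\begin{theorem}\label{thm:criterion}
Let $F$ be a pair with no negative powers of $q$ and with $F|_{Q=q=x=0}=(1,1)$. Suppose that:
\begin{itemize}
\item[$\mathbf{(C1)}$] $\cS_jF$ is integral for every $j\in\Z$;
\item[$\mathbf{(C2)}$] $F_{Y'}$ is an $I$-function of $(Y',(V/S')_\mu)$;
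\item[$\mathbf{(C3)}$] $F_Y$ is bounded.
\end{itemize}
Then $F$ is the restriction of an equivariant $I$-function of $X$.
In particular, $F_Y$ is an $I$-function of $(Y,(S^\vee)_{-\mu})$.
\end{theorem}

\begin{proof}
By $\mathbf{(C1)}$ for $j=0$, there is an equivariant $I$-function $f$ such that $zf$ and $zF$ have the same polynomial part at $z=\infty$.
Suppose that the pairs $F$ and $f$ differ.
Among the monomials $\fm=Q^dq^kx^m$ with nonzero coefficient in $z(F-f)$, choose one with $\omega\cdot d+k+|m|$ minimal.
Call its coefficient $(\epsilon_Y,\epsilon_{Y'})$.
Then $F$ and $f$ agree in all proper divisors of $\fm$.
Moreover, $\cS_j(F-f)$ is integral for all $j$, by $\mathbf{(C1)}$ and Theorem \ref{thm:localization}(3).

\smallskip\noindent
\emph{Step 1: $\epsilon_Z\in z^{-1}H^*(Z)[\mu,z^{-1}]$ for $Z=Y,Y'$.}
Let $w\mu$ be the weight of $\cN_Z$, so that $w=\pm1$, and put $R=H^*(Z)[\mu](\!(z^{-1})\!)$.
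We claim that $\epsilon_Z(\mu+jz)$, expanded at $z=\infty$, lies in $R$ for every $j$.

If $wj\geq0$, then the factor in \eqref{eq:shift} at $Z$ is a power of $q$ times a unit of $R$.
The claim follows from integrality.

If $wj<0$, that factor is a power of $q$ times $e_{S^1}(\cN_Z)$ times a unit of $R$.
Multiply $\cS_j$ by a power of $q$ so that no $q$ appears at $Z$.
The factor at the other component then contains $q^{|j|}$.
By minimality, the coefficient of $\fm$ in the shifted difference vanishes on the other component.
Lemma \ref{lem:Gysin}, applied to the coefficient of each power of $z$, gives
\[
e_{S^1}(\cN_Z)\,\epsilon_Z(\mu+jz)\in e_{S^1}(\cN_Z)\,R.
\]
The Euler class is invertible in $H^*(Z)[\mu,\mu^{-1}]$, so it can be cancelled, and the claim follows.

An element of $\cR$ whose expansion at $z=\infty$ has coefficients in $\C[\mu]$ has no pole along $\mu=0$.
So $\epsilon_Z$ has no pole along any line $\mu=jz$, and it lies in $H^*(Z)[\mu,z,z^{-1}]$.
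Its polynomial part in $z$ vanishes by the choice of $f$.

\smallskip\noindent
\emph{Step 2: $\epsilon_{Y'}=0$.}
From now on we expand at $\mu=\infty$.
By Step 1, $[zF_Z]_+$ and $[zf_Z]_+$ agree in all divisors of $\fm$, including $\fm$ itself.
The coefficient of $\fm$ in \eqref{eq:cone} depends only on these coefficients of the input.
Both $F_{Y'}$ and $f_{Y'}$ are $I$-functions for the same twist, so $\epsilon_{Y'}=0$.

\smallskip\noindent
\emph{Step 3: $\epsilon_Y=0$.}
Let $F^\sharp$ be the $I$-function of $(Y,(S^\vee)_{-\mu})$ with input $[zF_Y]_+-z$.
As in Step 2, $F^\sharp$ and $f_Y$ have the same coefficient of $\fm$.
The input of $F^\sharp$ is bounded by $\mathbf{(C3)}$.
By \eqref{eq:Theta}, the twisting class in degree $(d',k')$ is $O(\mu^{-k'})$.
Hence $F^\sharp$ is bounded, and $\epsilon_Y$ has degree at most $-k\leq0$ in $\mu$.

On the other hand, Step 2 and Lemma \ref{lem:Gysin} show that $\epsilon_Y$ is divisible by $e_{S^1}(\cN_Y)=\prod_i(H_i-\mu)$.
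This polynomial has degree $r\geq1$ in $\mu$ and leading coefficient $\pm1$.
Thus $\epsilon_Y=0$, which contradicts the choice of $\fm$.
\end{proof}

\section{Proof of Lemma \ref{lem:Gr}}\label{sec:proof}

We argue by induction on $r$.
The case $r=0$ is trivial, so let $1\leq r<n$ and assume the lemma for $r-1$.

The input of a symmetric $I$-function is a convergent sum $\sum_\alpha c_\alpha e_\alpha$, where $\{e_\alpha\}$ is a basis of $H^*(B)[\lambda]^{\mathfrak S_r}[z]$ and the $c_\alpha$ are small scalars.
The map $\sF$ commutes with the substitution $x_\alpha\mapsto c_\alpha$, and each monomial involves only finitely many $x_\alpha$.
We may therefore assume that $A=\C$, that $I$ involves no large variables, and that its input is a finite sum $\sum_\alpha x_\alpha e_\alpha$.

\subsection{An explicit series on $X$}
For $j\in\Z$ define
\begin{equation}\label{eq:Fj}
F^{(j)}=\sum_{\substack{k\in\Z^r\\ k_i\geq\min(0,j)}}\frac{\sF_k(I)}{\prod_{i=1}^r[H_i-\mu]_{k_i-j}},\qquad F=F^{(0)}.
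\end{equation}
Each coefficient of $\sv(H)F^{(j)}$ is an antisymmetric rational function of $H$.
Its denominator is a product of factors $P(H_i+cz)$ and $H_i-\mu+cz$ with $c\geq1$.
So the expansion of $F^{(j)}$ at $z=\infty$ has coefficients in $H^*(B)[\mu,H]^{\mathfrak S_r}$, and these define classes in $H^*_{S^1}(X)$.
Restricting to $Y$ and $Y'$, we obtain an integral pair, again denoted by $F^{(j)}$.

By Lemma \ref{lem:vanishing}, only the terms with $k\in\N^r$ contribute on $Y$.
On $Y'$ we set $H_r=\mu$.
The factor $1/[0]_{k_r-j}$ vanishes unless $m:=k_r-j\geq0$, and then it equals $1/(m!\,z^m)$.
By Lemma \ref{lem:vanishing} again, only the terms with $k'=(k_1,\dots,k_{r-1})\in\N^{r-1}$ contribute.
Writing $\sF_{k'}$ for the terms \eqref{eq:Fk} of $\Gr(r-1,V)$, we get
\begin{multline}\label{eq:FY'}
F^{(j)}_{Y'}=\sum_{m\geq0}\ \sum_{k'\in\N^{r-1}}\frac{q^{j+m}\,\sF_{k'}\bigl(I|_{\lambda_r=\mu+(j+m)z}\bigr)}{m!\,z^m\,P_{j+m}(\mu)}\\
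\cdot\prod_{i<r}\frac{[H_i-\mu]_{k_i-j-m}\,[\mu-H_i]_{j+m-k_i}}{[H_i-\mu]_{k_i-j}}.
\end{multline}
The pair $F$ has no negative powers of $q$, and its constant term is $(1,1)$.
It satisfies $\mathbf{(C3)}$, because $\sF_k(I)$ does not involve $\mu$ and $1/[H_i-\mu]_{k_i}=O(\mu^{-k_i})$.

\subsection{Verification of $\mathbf{(C1)}$}
It suffices to show that $\cS_jF=F^{(j)}$.
On $Y$ this follows from
\[
[H_i-\mu]_{k_i-j}=[H_i-\mu]_{-j}\,[H_i-\mu-jz]_{k_i}.
\]
On $Y'$, apply the first identity of \eqref{eq:bracket} in the same way to the three brackets in \eqref{eq:FY'}, and use $P_{j+m}(\mu)=P_j(\mu)P_m(\mu+jz)$.
The two factors $[H_i-\mu]_{-j}$ cancel, and we are left with
\[
F^{(j)}_{Y'}=q^j\,\frac{\prod_{i<r}[\mu-H_i]_j}{P_j(\mu)}\,F_{Y'}(\mu+jz),
\]
in agreement with \eqref{eq:shift}.

\subsection{Verification of $\mathbf{(C2)}$}
Regard $I|_{\lambda_r=\mu}$ as an $I$-function of $(B,\sum_{i<r}V_{\lambda_i}+V_\mu)$ over $\C[\lambda_1,\dots,\lambda_{r-1}]$, with $\mu$ large.
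Apply Lemma \ref{lem:operators}(1) with $h=\prod_{i<r}(\mu+z-\lambda_i)/(\mu-\lambda_i)$.
It shows that
\[
G=\sum_{m\geq0}\frac{y^m\,I|_{\lambda_r=\mu+mz}}{m!\,z^m\,P_m(\mu)}\prod_{i<r}\frac{\mu+mz-\lambda_i}{\mu-\lambda_i}
\]
is an $I$-function for the same twist.
It is symmetric in $\lambda_1,\dots,\lambda_{r-1}$.
By the induction hypothesis, we may apply Proposition \ref{prop:twisted} for $r-1$, with $W=V$ and $b=-1$.
Thus
\begin{equation}\label{eq:G}
\sum_{k'\in\N^{r-1}}\sF_{k'}(G)\prod_{i<r}[\mu-H_i]_{-k_i}
\end{equation}
is an $I$-function of $(Y',(V/S')_\mu)$.

Two applications of the second identity of \eqref{eq:bracket} give
\[
\frac{[H_i-\mu]_{k_i-m}\,[\mu-H_i]_{m-k_i}}{[H_i-\mu]_{k_i}}
=(-1)^m\,\frac{\mu+mz-H_i-k_iz}{\mu-H_i-k_iz}\,[\mu-H_i]_{-k_i}.
\]
Comparing with \eqref{eq:FY'} for $j=0$, we see that $F_{Y'}$ is the series \eqref{eq:G} at $y=(-1)^{r-1}q$.
This proves $\mathbf{(C2)}$.

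\subsection{Completion of the proof}
By Theorem \ref{thm:criterion},
\[
F_Y=\sum_{k\in\N^r}\frac{\sF_k(I)}{\prod_i[H_i-\mu]_{k_i}}
\]
satisfies \eqref{eq:cone} for $(Y,(S^\vee)_{-\mu})$.
Substitute $-\mu q$ for $q$ on both sides of that equation.
The series $F_Y$ becomes $\sF(I)+O(\mu^{-1})$.
In degree $(d,k)$ the twisting class is multiplied by $(-\mu)^k$, so by \eqref{eq:Theta} it becomes $1+O(\mu^{-1})$.
Setting $\mu^{-1}=0$, we find that $\sF(I)$ satisfies \eqref{eq:cone} for $Y=\Gr(r,V)$ with no twist.
This proves Lemma \ref{lem:Gr}, and with it Theorem \ref{thm:main}. \qed

\end{document}
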